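\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{spt}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Curved commutators without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine when the commutator of the Hilbert transform along a curve controls the $\BMO$ norm of its symbol. For piecewise convex curves in $\R^n$ with a bounded Hilbert transform, this happens exactly when the convex hulls of the curve are doubling. No homogeneity, smoothness or curvature is assumed. We also characterize the convex plane curves for which the $L^2$ norm of the commutator is comparable to the $\BMO$ norm, and show that this characterization does not extend to all $L^p$.
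\end{abstract}

\maketitle

\section{Introduction}

This paper concerns commutators $[b,T]f:=bTf-T(bf)$ in which $T$ is a singular integral along a curve. Coifman, Rochberg and Weiss \cite{CRW} proved that the commutators of the Riesz transforms are bounded on $L^p$ precisely when $b\in\BMO$. See \cite{Hy} for the present state of the theory for standard kernels. We ask for which curves $\Gamma$ such a theorem holds for
\[
H_\Gamma f(x):=\mathrm{p.v.}\int_\R f(x-\Gamma(t))\frac{\ud t}t .
\]

For monomial curves the upper bound is due to Bongers--Guo--Li--Wick \cite{BGLW}, who used the sparse domination of Cladek and Ou \cite{ClOu}. Oikari \cite{O1} proved the lower bound for the parabola. Li--Martikainen--Oikari \cite{LMO} proved it for $(|t|^{\beta_1}\sign t,|t|^{\beta_2}\sign t)$, which completed the planar monomial case; see also \cite{O2} for off-diagonal estimates and compactness. Recently Li and Zeng \cite{LZ} obtained the lower bound for monomial curves in every dimension. All these proofs use the dilations of the curve. A perturbation of the parabola is also treated in \cite{LMO}, for symbols already known to be in $\BMO$. The operator $H_\Gamma$ itself, however, is understood for a far larger class of curves \cite{NVWW,C8,CCVWW}.

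By a \emph{curve} we mean a continuous map $\Gamma(t)=(t,\gamma(t))\in\R^n$, $t\in\R$, such that $\gamma(0)=0$, $\int_{-1}^1|\gamma(t)|\ud t/|t|<\infty$, and the symmetric convex hulls
\[
K_r:=\operatorname{conv}\{\pm\Gamma(t):|t|\le r\},\qquad r>0,
\]
have non-empty interior. The curve has \emph{order at most $d$} if, for every $\xi\in\R^n$, each of $(-\infty,0)$ and $(0,\infty)$ can be divided into at most $d$ intervals on which $\xi\cdot\Gamma$ is convex or concave. We set
\[
\|b\|_{\BMO_\Gamma}:=\sup_{Q=x+K_r}\frac1{|Q|}\int_Q|b-\langle b\rangle_Q|,\qquad \langle b\rangle_Q:=\frac1{|Q|}\int_Qb .
\]
Our first main result identifies the curves for which the lower bound holds.

\begin{thm}\label{thm:lower}
Let $\Gamma$ be a curve of order at most $d$ in $\R^n$ and let $1<p<\infty$.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{eq:doub}
K_{2r}\subset DK_r\qquad\text{for all }r>0.
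\end{equation}
Then every $b\in L^1_{\rm loc}(\R^n;\mathbb C)$ satisfies
\[
\|b\|_{\BMO_\Gamma}\le C(n,d,D)\,\|[b,H_\Gamma]\|_{L^p\to L^p}.
\]
\item[(ii)] Suppose that $H_\Gamma$ is bounded on $L^p$ and that \eqref{eq:doub} fails for every $D$. Then $[b,H_\Gamma]$ is bounded on $L^p$ for some $b\notin\BMO_\Gamma$.
\end{enumerate}
\end{thm}

Part (i) contains the monomial lower bounds of \cite{O1,LMO,LZ}. It holds uniformly for polynomial graphs of bounded degree. It also applies to polygons, such as the odd one through the points $(2^j,4^j)$. Part (ii) shows that the lower bound is false for flat curves such as $\gamma(t)=t|t|e^{-1/|t|}$, whose Hilbert transform is bounded on all $L^p$, $1<p<\infty$, by \cite{C8}. The proof also gives the sharp order of the constant in the theorem of \cite{LMO} when $\beta_2\ge2\beta_1$; see Corollary \ref{cor:beta}.

We then turn to the two-sided estimate in the plane. Let $\gamma$ be convex on $[0,\infty)$, with right derivative $\gamma'$, and put
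\[
h(t):=t\gamma'(t)-\gamma(t).
\]
We call $\Gamma$ a \emph{convex curve} if either $\gamma$ is odd, or $\gamma$ is even and $0\le\gamma\lesssim h$. Nagel, Vance, Wainger and Weinberg \cite{NVWW} proved, for smooth $\gamma$, that $H_\Gamma$ is bounded on $L^2$ if and only if, for some $C$, we have $h(Ct)\ge2h(t)$ in the odd case and $\gamma'(Ct)\ge2\gamma'(t)$ in the even case. Our assumption on even curves restates the latter condition. For $0<a\le1$ consider
\begin{align}
h(2t)&\le Ch(t), && t>0,\tag{D}\\
h((1+s)t)&\ge\big(1+\exp(-Cs^{-a})\big)h(t), && t>0,\ 0<s\le1.\tag{L$_a$}
\end{align}
Our second main result is the counterpart of their theorem for commutators.

\begin{thm}\label{thm:plane}
Let $\Gamma$ be a convex curve. Then
\begin{equation}\label{eq:CRW}
\|[b,H_\Gamma]\|_{L^p\to L^p}\sim\|b\|_{\BMO_\Gamma}\qquad\text{for all }b\in L^1_{\rm loc}(\R^2;\mathbb C)
\end{equation}
holds with $p=2$ if and only if $h$ satisfies {\rm(D)} and {\rm(L$_1$)}. Both conditions are necessary for \eqref{eq:CRW} with any $1<p<\infty$.
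\end{thm}

Condition (L$_1$) lies between the condition of \cite{NVWW} and the condition $th'(t)\gtrsim h(t)$ of Carbery, Christ, Vance, Wainger and Watson \cite{CCVWW}. Theorem \ref{thm:plane} cannot hold for all $p$. In Section \ref{sec:p} we show that (D) and (L$_a$) imply \eqref{eq:CRW} for $1+a<p<1+1/a$, but not for $p>3+3/a$. We do not determine the exact range of $p$, nor do we know whether the restriction is needed for even curves.

The lower bound is proved without approximate weak factorization. We cut the kernel into pieces by modulations, an idea that goes back to Janson \cite{Ja}, and reassemble the pieces into a positive measure with a spectral gap. The difficulty in Theorem \ref{thm:plane} is that (L$_1$) is critical. The conjugation method of \cite{CRW} bounds each block of frequencies by a constant, and these constants do not sum. We show instead that the blocks live on almost disjoint sets, since they concentrate along transversal arcs.

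\section{Preliminaries}

We write $H=H_\Gamma$, $\langle f,g\rangle=\int fg$, and $\|T\|_{p\to p}$ for the norm on $L^p$. The transpose $H^t$ is the transform along $-\Gamma$. For $f,g\in C_c^\infty$ the functions $Hf$ and $H^tg$ are bounded. Thus
\[
\langle[b,H]f,g\rangle:=\int b\,(gHf-fH^tg)
\]
makes sense for all $b\in L^1_{\rm loc}$, and $\|[b,H]\|_{p\to p}$ denotes the norm of this form. For a compactly supported measure $\mu$ we write
\[
[b,\mu]f(x):=\int(b(x)-b(x-y))f(x-y)\ud\mu(y).
\]
By dominated convergence we may test $[b,\mu]$ on bounded compactly supported functions. The same is true for $[b,H]$ if the two supports are separated in the first variable.

\subsection*{Change of variables}
Linear changes of variables preserve all the norms under study. Two symmetric convex bodies are \emph{comparable} if each lies in a fixed multiple of the other. Uniformly comparable families define equivalent $\BMO$ norms. By John's theorem, every symmetric convex body is comparable to an ellipsoid, and nested bodies of comparable volume are comparable.

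Consider a monomial curve in $\R^n$ with exponents $\beta_1<\dots<\beta_n$. One of its coordinates, say the $j$th, is odd. Taking it as the parameter, as in \cite{LMO}, multiplies $H$ by $\pm\beta_j$ and gives a curve in our sense. Its order is at most $n$ by Descartes' rule of signs. The sets $K_r$ are anisotropic dilates of $K_1$, so \eqref{eq:doub} holds and $\BMO_\Gamma$ is the space used in \cite{BGLW,LMO,LZ}.

\subsection*{Localizing the kernel}
\begin{lem}\label{lem:mod}
Let $\varphi(y)=\int e^{i\eta\cdot y}\ud\omega(\eta)$, where $\int(1+|\eta|)\ud|\omega|<\infty$. Let $H^\varphi$ be obtained from $H$ by replacing $\ud t/t$ with $\varphi(\Gamma(t))\ud t/t$. Then
\[
\|H^\varphi\|_{p\to p}\le\|\omega\|\,\|H\|_{p\to p},\qquad\|[b,H^\varphi]\|_{p\to p}\le\|\omega\|\,\|[b,H]\|_{p\to p}.
\]
\end{lem}
\begin{proof}
Let $M_\eta$ be multiplication by $e^{i\eta\cdot x}$. For $f\in C_c^\infty$ we have $\|HM_{-\eta}f\|_\infty\lesssim_f1+|\eta|$ and $H^\varphi f=\int M_\eta HM_{-\eta}f\ud\omega(\eta)$. The same holds for the transposes. Finally, $M_\eta$ is an isometry that commutes with $b$.
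\end{proof}

If $\varphi(y)=\psi(\xi\cdot y)$ with $\psi\in C_c^\infty(\R)$, then $\|\omega\|$ is bounded in terms of $\psi$ alone.

\subsection*{Geometry behind the lower bound}
The support function of $K_r$ is
\[
U_\xi(r):=\max_{|t|\le r}|\xi\cdot\Gamma(t)|,
\]
so \eqref{eq:doub} says that $U_\xi(2r)\le DU_\xi(r)$. We fix a smooth function $0\le\psi\le1$ that is supported in $[1/4,2]$ and equals $1$ on $[1/2,1]$.

\begin{lem}\label{lem:measure}
Assume \eqref{eq:doub} and let $r>0$. There is a positive measure $\mu$ on $K_r$ of mass $\lesssim1$ such that $\|[b,\mu]\|_{p\to p}\lesssim\|[b,H]\|_{p\to p}$ for all $b$, and
\[
\int(1-\cos\xi\cdot y)\ud\mu(y)\gtrsim\min(1,U_\xi(r)^2),\qquad\xi\in\R^n.
\]
The constants depend only on $n,d,D$.
\end{lem}
\begin{proof}
Let $r_k=2^{-k}r$. Let $\omega_k$ be the length of $\Gamma$ over $\{r_k/4\le|t|\le2r_k\}$, measured in the norm whose unit ball is $K_r$. Each function $\xi\cdot\Gamma$ has at most $4d$ monotone pieces. Applying this to the coordinates given by John's theorem, we get $\sum_{k\ge1}\omega_k\lesssim1$. Let $\mu$ be the image under $\Gamma$ of
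\[
w(t)\ud t:=\sum_{k\ge1}\omega_k\,\psi(|t|/r_k)\frac{\ud t}{|t|}.
\]
Its mass is $\lesssim1$. The commutator bound follows from Lemma \ref{lem:mod} with $\varphi(y)=\psi(|y_1|/r_k)\sign y_1$.

Fix $\xi\ne0$ and write $u=\xi\cdot\Gamma$ and $U=U_\xi$. Let $T$ consist of $r$ and of the absolute values of the points that separate the convex and concave pieces of $u$. Thus $\#T\le2d+1$. Call $s\in(0,r]$ \emph{good} if it lies in none of the intervals $[a/2,2a]$, $a\in T$. Suppose that $|t|$ is good and $r_k/2<|t|\le r_k$. Then $k\ge1$, and $u$ is convex or concave between $t/2$ and $2t$. Comparing $u'(t)$ with the two adjacent chords gives
\begin{equation}\label{eq:density}
|u'(t)|\le2U(r)\omega_k/|t|\le2U(r)w(t).
\end{equation}

We now follow $U(s)$ from $U(0)=0$ up to $s=r$. Across an interval $[a/2,2a]$ it is multiplied by at most $D^2$. Across a good interval it increases by at most the variation of $u$ over the corresponding values of $t$. Hence $U(r)\le D^{4d+2}V$, where $V$ is the variation of $u$ on $\{t:|t|\text{ is good}\}$. This set is a union of at most $8d+4$ intervals on which $u$ is monotone. One of them, $I$, therefore satisfies $|u(I)|\gtrsim U(r)$. By \eqref{eq:density},
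\[
\int_I(1-\cos u(t))w(t)\ud t\ge\frac1{2U(r)}\int_{u(I)}(1-\cos v)\ud v\gtrsim\min(1,U(r)^2).\qedhere
\]
\end{proof}

\section{Spectral gap and the lower bound}

The following proposition takes the place of weak factorization.

\begin{prop}\label{prop:gap}
Let $\mu$ be a positive measure of mass at most $1$ on the unit ball of $\R^n$. Suppose that, for some $\kappa>0$,
\[
\int(1-\cos\xi\cdot y)\ud\mu(y)\ge\kappa\min(1,|\xi|^2),\qquad\xi\in\R^n.
\]
Then for $b\in L^1_{\rm loc}$, $1<p<\infty$ and every ball $B$ of radius $1$ we have
\[
\frac1{|B|}\int_B|b-\langle b\rangle_B|\lesssim_{n,\kappa}\|[b,\mu]\|_{p\to p}=:N.
\]
\end{prop}
\begin{proof}
Transposition replaces $\mu$ by its reflection, so we may assume $p\ge2$. Since $\mu$ is real, we may assume that $b$ is real.

We may also assume that $b$ is bounded. Indeed, let $b_L=L\arctan(b/L)$. Since $(1+v^2/L^2)^{-1}=\int e^{isv}\frac L2e^{-L|s|}\ud s$, the fundamental theorem of calculus gives the Duhamel formula
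\[
[b_L,\mu]=\int_0^1\!\int_\R e^{is\theta b}\,[b,\mu]\,e^{is(1-\theta)b}\,\frac L2e^{-L|s|}\ud s\ud\theta .
\]
Thus $\|[b_L,\mu]\|_{p\to p}\le N$, and $b_L\to b$ in $L^1_{\rm loc}$ as $L\to\infty$.

Put $y_0:=1$ and
\[
m_k(\xi):=\int y_k(1-e^{-i\xi\cdot y})\ud\mu(y),\qquad0\le k\le n.
\]
Let $B=B(z,1)$. On $B$, the commutator $[b,\mu]$ maps $1_{B(z,2)}$ to $m_0(D)b$. For $k\ge1$ it maps $(x_k-z_k)1_{B(z,2)}$ to $(x_k-z_k)m_0(D)b-m_k(D)b$. As $p\ge2$, it follows that
\begin{equation}\label{eq:uloc}
\sup_z\|m_k(D)b\|_{L^2(B(z,1))}\lesssim N,\qquad0\le k\le n.
\end{equation}

We claim that for $|v|\le2$ we can write
\begin{equation}\label{eq:bezout}
1-e^{-i\xi\cdot v}=\sum_{k=0}^na_k(\xi)m_k(\xi),\qquad\|\partial^\alpha a_k\|_\infty\lesssim_{\alpha,n,\kappa}1 .
\end{equation}
For $k\ge1$ we have $m_k(\xi)=\sum_lM_{kl}(\xi)\xi_l$, where
\[
M_{kl}(\xi)=i\int\!\int_0^1y_ky_le^{-i\theta\xi\cdot y}\ud\theta\ud\mu(y).
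\]
The hypothesis implies $\int(\xi\cdot y)^2\ud\mu\ge2\kappa|\xi|^2$. Hence $M(\xi)$ is boundedly invertible on a ball $|\xi|\le c(n,\kappa)$. On this ball the $\xi_l$, and with them $1-e^{-i\xi\cdot v}$, are smooth combinations of $m_1,\dots,m_n$. Away from the origin we divide by $m_0$, using $\operatorname{Re}m_0\ge\kappa\min(1,|\xi|^2)$. A partition of unity gives \eqref{eq:bezout}.

Let $k_a$ be the kernel of a multiplier $a$ with bounded derivatives. Convolution with $|x|^{2n}k_a(x)$ is bounded on $L^2$, and so
\[
\|1_{B(z,1)}a(D)1_{B(z',1)}\|_{2\to2}\lesssim(1+|z-z'|)^{-2n}.
\]
Therefore \eqref{eq:uloc} and \eqref{eq:bezout} give $\|b-b(\cdot-v)\|_{L^2(B)}\lesssim N$ for $|v|\le2$. Integrating in $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Fix $r$ and choose coordinates in which $B(0,n^{-1/2})\subset K_r\subset\overline{B(0,1)}$. Then $U_\xi(r)\ge n^{-1/2}|\xi|$. Apply Proposition \ref{prop:gap} to a constant multiple of the measure from Lemma \ref{lem:measure}. The mean oscillation over $x+K_r$ is controlled by that over $B(x,1)$.
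\end{proof}

\begin{cor}\label{cor:beta}
Let $\beta_2\ge2\beta_1>0$ and let $\widetilde H$ be the Hilbert transform along $(|t|^{\beta_1}\sign t,|t|^{\beta_2}\sign t)$. Define $\BMO$ by the rectangles $I\times J$ with $|I|^{1/\beta_1}=|J|^{1/\beta_2}$. The best constant in $\|b\|_{\BMO}\le C\|[b,\widetilde H]\|_{p\to p}$ is comparable to $\beta_2$, with bounds depending only on $p$.
\end{cor}
\begin{proof}
We have $\widetilde H=\beta_1^{-1}H_\Gamma$, where $\Gamma(t)=(t,|t|^\beta\sign t)$ and $\beta=\beta_2/\beta_1$. Also, $K_1$ is uniformly comparable to the unit square. We must show that the best constant for $H_\Gamma$ is $\sim\beta$.

If $\beta\le4$, the upper estimate follows from Theorem \ref{thm:lower}(i). If $\beta>4$, it suffices by homogeneity to consider $r=1$. Let $\mu$ be the image under $\Gamma$ of $(\psi(4t)+\beta\psi(t^\beta))1_{t>0}\ud t/t$. Its mass is $\sim1$, and $\|[b,\mu]\|_{p\to p}\lesssim\beta\|[b,H_\Gamma]\|_{p\to p}$ by Lemma \ref{lem:mod}. If $|\xi_1|\ge|\xi_2|$, the $t$-derivative of $\xi\cdot\Gamma$ has size $\sim|\xi|$ on $[1/8,1/4]$. If $|\xi_1|\le|\xi_2|$, the same holds for the derivative in $s=t^\beta\in[1/2,1]$. So Proposition \ref{prop:gap} applies after a fixed dilation.

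For the lower estimate take $b(x)=\psi(x_2)$, so that $\|b\|_{\BMO}\gtrsim1$. Use $\Gamma_2(t)$ as the variable of integration and apply Minkowski's inequality in $x_1$. This bounds $\|[b,H_\Gamma]\|_{p\to p}$ by $\beta^{-1}$ times the norm of the kernel $|\psi(v)-\psi(v')|/|v-v'|$ on $L^p(\R)$, which is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
For each small $\eps>0$ we construct a function $0\le b_\eps\le1$ with $\|[b_\eps,H]\|_{p\to p}\lesssim\eps$. It will be supported in a slab $|x_1|\le C_\eps$ and will have mean oscillation $\ge c_n$ over a set $K_\rho$ inside this slab. Then $b=\sum_kk\,b_{4^{-k}}(\cdot-z_ke_1)$ is the required symbol, once $z_k\to\infty$ is chosen to make the slabs disjoint.

We fix the parameters in the following order:
\[
R_0=2e^{1/\eps},\quad R=\eps^{-p}R_0,\quad\delta=\eps/R,\quad a_0=(1+2/\delta)^{4d},\quad m_0=\lceil a_0+2R/\eps\rceil,
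\]
and then a large $L\ge\max(10,1/\delta)$, depending only on these numbers and on $p,d$. Since \eqref{eq:doub} fails, after a dilation of $x_1$ we find $\xi$ such that
\[
U_\xi(1)=1,\qquad U_\xi(2)\ge4L^{2m_0+1}.
\]
Write $u=\xi\cdot\Gamma$. Divide $\{1/2\le|t|\le R\}$ into at most $4d$ intervals $I_i$, on each of which $u$ is monotone and is convex or concave. Let $v_i$ be the value of $u$ at the endpoint of $I_i$ where $|u'|$ is smallest. Then
\begin{equation}\label{eq:slope}
|u(t)-v_i|\le R|u'(t)|\qquad\text{for a.e. }t\in I_i .
\end{equation}

The set $A=\{\sum n_iv_i:n_i\in\Z,\ \sum|n_i|\le1/\delta\}$ has at most $a_0$ elements. The ranges $[\ell/L,L\ell)$ with $\ell=L^{2m+1}$, $0\le m\le m_0$, are disjoint. By pigeonholing, one of them contains no $|a|$ with $a\in A$ and satisfies
\begin{equation}\label{eq:pigeon}
\sum_i|\{t\in I_i:\ell/L\le|u(t)-v_i|<L\ell\}|\le\eps .
\end{equation}
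With this $\ell$, define
\[
F_0(v):=\max_{(n_i)}\Big(1-\delta\sum|n_i|-\ell^{-1}\Big|v-\sum n_iv_i\Big|\Big)_+ .
\]
Let $F$ be the convolution of $F_0$ with a fixed smooth probability density on $[-1,1]$. Then $0\le F\le1$, and
\begin{itemize}
\item $\|F'\|_\infty\le1/\ell$, and $\|F^{(k)}\|_\infty\lesssim_k1/\ell$ for all $k\ge1$;
\item $|F(v)-F(v-v_i)|\le\delta$ for all $v$ and $i$;
\item $\supp F$ is covered by $a_0$ intervals of length $4\ell$;
\item $F(v)\ge1/2$ for $|v|\le\ell/4$, and $F(v)=0$ for $3\ell\le|v|\le4\ell$.
\end{itemize}
Finally, let $\Phi(s)=(1-\eps\log_+(|s|/2))_+$ and $b_\eps(x)=\Phi(x_1)F(\xi\cdot x)$.

Choose $\rho\in[1,2]$ with $U_\xi(\rho)=4\ell$, and $y\in K_\rho$ with $\xi\cdot y=4\ell$. Then $b_\eps\ge1/2$ on $\frac1{16}K_\rho$, while $b_\eps=0$ on $y+\frac18(K_\rho-y)$. So the mean oscillation over $K_\rho$ is at least $c_n$.

Regarding $\Phi$ and $F$ as functions of $x$, we write
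\[
[b_\eps,H]=\Phi[F,H]+[\Phi,H]F .
\]
By Minkowski's inequality in $(x_2,\dots,x_n)$, the norm of $[\Phi,H]$ is at most that of the kernel $\eps|\log|s/s'||/|s-s'|$ on $L^p(\R)$. This kernel is homogeneous of degree $-1$, and Schur's test gives $\|[\Phi,H]\|_{p\to p}\lesssim\eps$.

Next, split $H=T_0+T_1+T_2$. Here $T_0$ carries a smooth cutoff $0\le\chi(t)\le1$ that is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$, and $T_2$ is the part $|t|>R$.

For $T_2$, H\"older's inequality gives $\|T_2f(x_1,\cdot)\|_p\lesssim R^{-1/p}\|f\|_p$. As $\Phi$ is supported in $[-R_0,R_0]$, we get $\|\Phi[F,T_2]\|_{p\to p}\lesssim(R_0/R)^{1/p}=\eps$.

In $T_0$ we have $|u(t)|\le1$. Multiplying by a smooth cutoff in $w$ and using Fourier inversion, we get
\[
F(v)-F(v-w)=\int c(v,\eta)e^{i\eta w}\ud\eta\quad(|w|\le1),\qquad|c(v,\eta)|\lesssim\ell^{-1}(1+|\eta|)^{-3}.
\]
Lemma \ref{lem:mod} with $\varphi(y)=\chi(y_1)e^{i\eta\xi\cdot y}$ now gives $\|[F,T_0]\|_{p\to p}\lesssim\ell^{-1}\|H\|_{p\to p}\lesssim\eps$.

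For $T_1$ we use the pointwise bound
\[
|[F,T_1]f(x)|\le2\sum_i\int_{I_i}|F(\xi\cdot x)-F(\xi\cdot x-u(t))|\,|f(x-\Gamma(t))|\ud t .
\]
Where $|u(t)-v_i|<\ell/L$, the difference is at most $\delta+1/L\le2\delta$, so this part has norm $\lesssim\delta R=\eps$. The part described in \eqref{eq:pigeon} has norm $\lesssim\eps$. On the remaining set $J$ we have $|u'|\ge L\ell/R$ by \eqref{eq:slope}. Hence
\[
\sup_w|\{t\in J:w\pm u(t)\in\supp F\}|\le16da_0R/L .
\]
On $J$ we bound the difference by $1_{\supp F}(\xi\cdot x)+1_{\supp F}(\xi\cdot x-u(t))$. Each of the two resulting operators has norm $\lesssim R$ on one of $L^1,L^\infty$, and norm $\lesssim da_0R/L$ on the other. By interpolation, their norms on $L^p$ are at most $\eps$ if $L$ is large.
\end{proof}

\section{Convex curves in the plane}

From now on $\Gamma$ is a convex curve. It has order $1$, the function $h$ is positive and non-decreasing, and $\mathrm dh=t\ud\gamma'$. We use the parallelograms of \cite{CCVWW},
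\[
P(r):=\{x:|x_1|\le r,\ |x_2-\gamma'(r)x_1|\le h(r)\}.
\]

\begin{lem}\label{lem:geo}
Condition {\rm(D)} is equivalent to \eqref{eq:doub}, and it implies that $K_r$ and $P(r)$ are comparable. If {\rm(L$_1$)} holds, then $P(r)\subset C(r/R)^cP(R)$ for $r\le R$, with some $c>0$.
\end{lem}
\begin{proof}
On $[0,r]$ the function $\gamma(t)-\gamma'(r)t$ decreases from $0$ to $-h(r)$. In the even case we also have $0\le\gamma(t)+\gamma'(r)t\le2\gamma(r)+h(r)\lesssim h(r)$. Thus $K_r\subset CP(r)$. Moreover, $\det(\Gamma(r),\Gamma(2r))\ge rh(r)$. Hence $|K_r|\lesssim rh(r)\lesssim|K_{2r}|$, which gives the first two claims.

Condition (L$_1$) implies $h(t)\lesssim(t/R)^ch(R)$ for $t\le R$, with some $c\in(0,1)$. For $x\in P(r)$ we then have
\[
|x_2-\gamma'(R)x_1|\le h(r)+r\int_{(r,R]}\frac{\ud h(t)}t\lesssim(r/R)^ch(R).\qedhere
\]
\end{proof}

\subsection*{Necessity of the conditions}
\begin{lem}\label{lem:nec}
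Suppose that $\|[b,H]\|_{p\to p}\lesssim\|b\|_{\BMO_\Gamma}$ for all $b$. Then $H$ is bounded on $L^p$ and {\rm(L$_1$)} holds.
\end{lem}
\begin{proof}
First take $b=e^{i\lambda x_1}$. For $f\in C_c^\infty$, Dini's test gives
\[
e^{-i\lambda x_1}[b,H]f(x)=\int f(x-\Gamma(t))(1-e^{-i\lambda t})\frac{\ud t}t\longrightarrow Hf(x)+i\pi f(x)
\]
as $\lambda\to\infty$. By Fatou's lemma $H$ is bounded on $L^p$.

Now fix $t>0$ and $0<s\le1$. We may assume that there is a number $\delta$ with
\[
h((1+s)t)-h(t)<\delta<h(t)/100,
\]
since otherwise there is nothing to prove. Let $w(x)=x_2-\gamma'(t)x_1$ and $b=\log|w|$. On a convex planar set, the distribution of $w$ has a concave density on an interval. This density is at most twice the uniform one, so $\|b\|_{\BMO_\Gamma}\lesssim\|\log|\cdot|\|_{\BMO(\R)}\lesssim1$.

For $\tau\in[t,(1+s)t]$ we have
\[
0\le w(\Gamma(\tau))+h(t)\le st\big(\gamma'((1+s)t)-\gamma'(t)\big)\le\delta .
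\]
Consider the sets
\begin{align*}
F&=\{|x_1|\le st/4,\ |w|\le2\delta\},\\
G&=\{|x_1-(1+s/2)t|\le st/4,\ |w+h(t)|\le\delta\}.
\end{align*}
For $x\in G$ we have $x-\Gamma(\tau)\in F$ exactly when $|\tau-x_1|\le st/4$. For such $\tau$ we have $b(x)-b(x-\Gamma(\tau))\ge\log(h(t)/4\delta)$. Since $|F|=2|G|$, testing on $1_F$ and $1_G$ gives $s\log(h(t)/4\delta)\lesssim1$. Letting $\delta$ decrease to $h((1+s)t)-h(t)$, we obtain (L$_1$).
\end{proof}

\subsection*{Frequency decomposition}
Assume (D) and (L$_a$) for some $0<a\le1$; note that (L$_a$) implies (L$_1$). Let $r_j=\Lambda^j$ and $P_j=P(r_j)=A_j[-1,1]^2$, where
\[
A_jy:=\big(r_jy_1,\ r_j\gamma'(r_j)y_1+h(r_j)y_2\big),\qquad\|\xi\|_j:=|A_j^T\xi| .
\]
By Lemma \ref{lem:geo} we can fix $\Lambda\ge10$ so that
\[
10\|\xi\|_j\le\|\xi\|_{j+1}\le C\|\xi\|_j .
\]
Implicit constants may now depend on $\Lambda$. Let $S_j$ be the multiplier $\phi(\|\xi\|_j)$, where $\phi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $\Delta_j=S_j-S_{j+1}$.

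The translates of the sets $K_r$ are the balls of a space of homogeneous type \cite{CW}, and the kernels of $S_j$ and $\Delta_j$ are Schwartz functions adapted to $P_j$. So the following standard facts hold, with their usual proofs \cite[Chapters II and IV]{St}. If $\|b\|_{\BMO_\Gamma}\le1$ and $Q$ is a translate of $P_j$, then
\begin{gather}
|\{x\in Q:|b-\langle b\rangle_Q|>\lambda\}|\lesssim e^{-c\lambda}|Q|,\label{eq:JN}\\
\|\Delta_jb\|_\infty+\|\nabla((S_jb)\circ A_j)\|_\infty+\|S_jb-\langle b\rangle_Q\|_{L^\infty(Q)}\lesssim1,\label{eq:lip}\\
\sum_j\|\Delta_jb\cdot S_{j+k}f\|_2^2\lesssim_k\|f\|_2^2.\label{eq:carl}
\end{gather}

For an interval $\alpha\subset\R$, let $\sigma_\alpha$ be the image under $\Gamma$ of the measure $\ud t/t$ on $\{t>0:\log_\Lambda t\in\alpha\}$. Put $\sigma_j=\sigma_{[j-1,j]}$. Then $H=\sum_jH_j$, where $H_j$ is convolution with $\sigma_j$ minus a reflection of $\sigma_j$. The reflection is $x\mapsto-x$ in the odd case and $x_1\mapsto-x_1$ in the even case, and it preserves every $K_r$. Hence our estimates for $\sigma_j$ also apply to its reflection and to the transposes.

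In the coordinates $A_j^{-1}x$, the slope of the curve at $t=\Lambda^\tau$ is
\[
\theta_j(\tau)=r_j\big(\gamma'(\Lambda^\tau)-\gamma'(r_j)\big)/h(r_j).
\]
For $t<t'$, the difference $\gamma'(t')-\gamma'(t)$ lies between $(h(t')-h(t))/t'$ and $h(t')/t$. Thus (D) and (L$_a$) give, for $j-2\le\tau<\tau'\le j+1$,
\begin{equation}\label{eq:sep}
|\theta_j(\tau)|\lesssim1,\qquad\theta_j(\tau')-\theta_j(\tau)\gtrsim\exp\big(-C_1(\tau'-\tau)^{-a}\big).
\end{equation}
In particular, $\gamma'$ is strictly increasing. For $\xi\ne0$, let $\tau(\xi)$ be the value of $\tau$ at which $\xi\cdot\Gamma'(\Lambda^\tau)$ changes sign, and put $\tau(\xi)=\infty$ if there is none. We write $3\alpha$ for the closed concentric triple of $\alpha$.

\begin{lem}\label{lem:decay}
Let $I\subset\alpha\subset[j-1,j]$ be intervals and let $R=\|\xi\|_j$. Then $|\widehat\sigma_I(\xi)|\lesssim(\log(2+R))^{-1/a}$. If $\tau(\xi)\notin3\alpha$, then $|\widehat\sigma_I(\xi)|\lesssim R^{-1}\exp(C_1|\alpha|^{-a})$.
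\end{lem}
\begin{proof}
Let $\zeta=A_j^T\xi$. The function $v(\tau):=r_j\xi\cdot\Gamma'(\Lambda^\tau)=\zeta_1+\zeta_2\theta_j(\tau)$ is monotone. By \eqref{eq:sep},
\[
|v(\tau)|+|v(\tau')|\gtrsim R\exp(-C_1|\tau-\tau'|^{-a}),\qquad\tau,\tau'\in[j-2,j+1].
\]
For large $R$, the set $\{\tau\in I:|v(\tau)|\le R^{1/2}\}$ is therefore an interval of length $\lesssim(\log R)^{-1/a}$. By van der Corput's first derivative test, the rest of $I$ contributes $O(R^{-1/2})$. This proves the first bound.

If $\tau(\xi)\notin3\alpha$, then $|v|$ is monotone on $3\alpha$. So for each $\tau\in\alpha$ there is $\tau'\in3\alpha$ with $|\tau-\tau'|=|\alpha|$ and $|v(\tau')|\le|v(\tau)|$. Hence $|v|\gtrsim R\exp(-C_1|\alpha|^{-a})$ on $\alpha$, and the same test gives the second bound.
\end{proof}

The kernel of $H_j$ has mean zero, so its symbol $m_j$ is $O(\|\xi\|_j)$. By Lemma \ref{lem:decay}, for each $\xi$ we have
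\begin{equation}\label{eq:mj}
|m_j(\xi)|\lesssim\min(\|\xi\|_j,\|\xi\|_j^{-1})
\end{equation}
for all but boundedly many $j$. In particular $\sum_j|m_j|\lesssim1$, and $H$ is bounded on $L^2$.

\subsection*{The critical upper bound}
In the rest of this section $a=1$. Let $f_\alpha$ be the Fourier restriction of $f$ to $\{\xi:\tau(\xi)\in3\alpha\}$. Suppose that $\|\xi\|_0\gtrsim1$ on $\supp\widehat f$. For $j\ge1$ and $I\subset\alpha\subset[j-1,j]$, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:two}
\|\sigma_I*f_\alpha\|_2\lesssim j^{-1}\|f_\alpha\|_2,\qquad\|\sigma_I*(f-f_\alpha)\|_2\lesssim10^{-j}e^{C_1/|\alpha|}\|f\|_2 .
\end{equation}
Since $\sum_j\|f_{[j-1,j]}\|_2^2\lesssim\|f\|_2^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:easy}
\sum_{j\ge1}j^{1/3}\sup_{I\subset[j-1,j]}\|\sigma_I*f\|_2\lesssim\|f\|_2 .
\end{equation}
The main estimate is the following; we prove it after the theorem.

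\begin{prop}\label{prop:crit}
Let $C_2\ge1$, and let $f$ be a Schwartz function with $\|\xi\|_0\ge1/C_2$ on $\supp\widehat f$. Suppose that the functions $B_j$, $j\ge1$, satisfy
\[
|B_j|\le C_2j,\qquad|\{x\in Q:|B_j(x)|>\lambda\}|\le C_2e^{-\lambda/C_2}|Q|
\]
for all $\lambda>0$ and all translates $Q$ of $P_j$. Then
\[
\Big\|\sum_{j\ge1}|B_j|\,|\sigma_j*f|\Big\|_2\lesssim\|f\|_2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
If \eqref{eq:CRW} holds, then Lemma \ref{lem:nec} gives (L$_1$) and the boundedness of $H$ on $L^p$. Theorem \ref{thm:lower}(ii) and Lemma \ref{lem:geo} then give (D).

Conversely, assume (D) and (L$_1$). The lower bound follows from Theorem \ref{thm:lower}(i). For the upper bound, by truncation we may assume that $b$ is real and bounded, with $\|b\|_{\BMO_\gamma}$ replaced by the normalization $\|b\|_{\BMO_\Gamma}\le1$. By density we may take Schwartz functions $f,g$ whose spectra are compact and avoid the origin.

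For $F,G\in L^2$ with such spectra, a comparison of Fourier supports gives the paraproduct decomposition
\begin{align*}
\int bFG={}&\sum_{|i-i'|\le1}\int S_{i-2}b\,\Delta_iF\,\Delta_{i'}G\\
&+\sum_i\int(S_{i-1}b-S_{i+2}b)\big(\Delta_iF\,S_{i+2}G+S_{i+2}F\,\Delta_iG\big).
\end{align*}
By \eqref{eq:carl} the second sum is $O(\|F\|_2\|G\|_2)$. Apply this to the pairs $(Hf,g)$ and $(f,H^tg)$ and subtract:
\[
\langle[b,H]f,g\rangle=\sum_{|i-i'|\le1}\langle[S_{i-2}b,H]\Delta_if,\Delta_{i'}g\rangle+O(\|f\|_2\|g\|_2).
\]
All our estimates are invariant under a shift of the scales. So it suffices to prove
\[
|\langle[S_0b,H]f,g\rangle|\lesssim\|f\|_2\|g\|_2
\]
when $\|\xi\|_0\gtrsim1$ on the spectra of $f$ and $g$.

For $j\le0$, \eqref{eq:lip} gives $\|[S_0b,H_j]\|_{2\to2}\lesssim10^j$. For $j\ge1$ it is enough to consider $\sigma_j$. With $B_j:=S_0b-S_jb$ we write
\[
[S_0b,\sigma_j]f=B_j(\sigma_j*f)-\sigma_j*(B_jf)+[S_jb,\sigma_j]f .
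\]
We have $S_jb=S_jS_0b$ and $\|S_0b\|_{\BMO_\Gamma}\lesssim1$. Hence \eqref{eq:JN} and \eqref{eq:lip} show that the $B_j$ satisfy the hypotheses of Proposition \ref{prop:crit}. The proposition bounds the sum of the first terms. Applied to $g$ and the transposed measures, it also bounds the sum of the second terms.

For the third term let $q(x,\tau)=S_jb(x)-S_jb(x-\Gamma(\Lambda^\tau))$. By \eqref{eq:lip} and \eqref{eq:sep}, $|q|+|\partial_\tau q|\lesssim1$ for $\tau\in[j-1,j]$. Moreover,
\[
[S_jb,\sigma_j]f(x)=q(x,j-1)\,\sigma_j*f(x)+\int_{j-1}^j\partial_\tau q(x,\tau)\,\sigma_{[\tau,j]}*f(x)\ud\tau .
\]
These terms are summable in $L^2$ by \eqref{eq:easy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
\textbf{Step 1: decomposition into arcs.} Put $\eps=1/(4C_2)$ and fix $\delta>0$ with $C_1\delta\le\eps/4$. Consider the pairs of integers $j\ge1$, $k\ge0$ for which
\[
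\lambda:=2^{-k}C_2j\ge j^{1/3}.
\]
For each such pair, divide $[j-1,j]$ into $\lceil\delta\lambda\rceil$ equal intervals $\alpha$, which we call \emph{arcs}. Each arc carries its labels $j_\alpha,k_\alpha,\lambda_\alpha$ and the set $E_\alpha=\{\lambda_\alpha/2<|B_{j_\alpha}|\le\lambda_\alpha\}$. We have
\begin{equation}\label{eq:arcs}
\lambda_\alpha|\alpha|\lesssim1,\qquad|\alpha|^{-1}\lesssim\lambda_\alpha,\qquad e^{C_1/|\alpha|}\lesssim e^{\eps\lambda_\alpha/4}\le e^{j_\alpha}.
\end{equation}
There are $O(j)$ arcs with $j_\alpha=j$, and they have $\lambda_\alpha\ge j^{1/3}$. Therefore
\begin{equation}\label{eq:count}
\sum_\alpha e^{-c\lambda_\alpha}\lesssim_c1\qquad\text{for every }c>0.
\end{equation}

With $X_\alpha:=\lambda_\alpha|\sigma_\alpha*f_\alpha|$ we have
\[
\sum_j|B_j||\sigma_j*f|\le\sum_jj^{1/3}|\sigma_j*f|+\sum_\alpha\lambda_\alpha|\sigma_\alpha*(f-f_\alpha)|+\sum_\alpha1_{E_\alpha}X_\alpha .
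\]
The first sum is controlled by \eqref{eq:easy}. By \eqref{eq:two} and \eqref{eq:arcs}, the second has norm $\lesssim\sum_jj^2(e/10)^j\|f\|_2$. It remains to bound the third.

Let $\nu_\alpha$ be $\sigma_\alpha$ normalized to have mass $1$. By \eqref{eq:two}, \eqref{eq:arcs} and Jensen's inequality,
\begin{equation}\label{eq:X}
\|X_\alpha\|_2\lesssim2^{-k_\alpha}\|f_\alpha\|_2,\qquad X_\alpha^2\lesssim\nu_\alpha*|f_\alpha|^2 .
\end{equation}

\textbf{Step 2: the sets of concentration.} Given $\alpha$, write $j=j_\alpha$ and $\lambda=\lambda_\alpha$. Tile the plane by translates $Q$ of $P_j$, and let $Q^*$ be a fixed concentric multiple of $Q$ that contains $Q+K_{r_j}$. Define
\[
Z_\alpha:=\bigcup_Q\big\{x\in Q:\nu_\alpha*|f_\alpha|^2(x)>e^{\eps\lambda}\langle|f_\alpha|^2\rangle_{Q^*}\big\}.
\]
Since $|E_\alpha\cap Q|\lesssim e^{-2\eps\lambda}|Q|$, we get from \eqref{eq:X} that $\|1_{E_\alpha\setminus Z_\alpha}X_\alpha\|_2^2\lesssim e^{-\eps\lambda}\|f\|_2^2$. By \eqref{eq:count}, it now suffices to prove for each fixed $k$ that
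\begin{equation}\label{eq:goal}
\Big\|\sum_{k_\alpha=k}1_{Z_\alpha}X_\alpha\Big\|_2\lesssim2^{-k/2}\|f\|_2 .
\end{equation}
Split these arcs into four classes, according to the parities of $j_\alpha$ and of the position of $\alpha$ in $[j_\alpha-1,j_\alpha]$. Fix one class and order it from left to right. If $\alpha<\alpha'$, then $\dist(\alpha,\alpha')\ge|\alpha|$.

\textbf{Step 3: transversality.} We claim that for $\alpha<\alpha'$ and all $y\in\R^2$,
\begin{equation}\label{eq:trans}
\nu_{\alpha'}(Z_\alpha-y)\lesssim e^{-\eps\lambda_\alpha/2}.
\end{equation}
Write $j=j_\alpha$, $j'=j_{\alpha'}$ and $\lambda=\lambda_\alpha$, and work in the coordinates $A_j^{-1}x$. The tiles become squares of side $2$. The curve becomes a strictly convex graph $G(s)$, $s=t/r_j$, whose slope we denote by $\theta(s)$. The arcs $\alpha,\alpha'$ correspond to intervals $J,J'$ of the variable $s$. We have $\nu_\alpha\lesssim\ud s/|\alpha|$ and $\nu_{\alpha'}\lesssim\ud s/|J'|$, and
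\begin{equation}\label{eq:Jp}
|J'|^{-1}\lesssim\Lambda^{j-j'}|\alpha'|^{-1}\lesssim\Lambda^{j-j'}j'\le j\le\lambda^3 .
\end{equation}

On $J$ we have $-C_3\le\theta\le0$. On $J'$ put $w=1+C_3+\theta$. This function is increasing, $w\ge1$, and $w\sim1+|\theta|$. We have
\[
\theta(s')-\theta(s)\gtrsim e^{-C_1/|\alpha|}w(s'),\qquad s\in J,\ s'\in J'.
\]
Indeed, this follows from \eqref{eq:sep} if $w(s')\le2+2C_3$, and otherwise from $\theta(s')\ge w(s')/2$.

By strict convexity, the Lipschitz map $(s,s')\mapsto y+G(s')-G(s)$ is injective on $J\times J'$. Its Jacobian has absolute value $\theta(s')-\theta(s)$. So for every tile $Q$,
\[
\int_{J'}\big(1_Q\,\nu_\alpha*|f_\alpha|^2\big)(y+G(s'))\,w(s')\ud s'\lesssim|\alpha|^{-1}e^{C_1/|\alpha|}\int_{Q^*}|f_\alpha|^2 .
\]
The definition of $Z_\alpha$ and \eqref{eq:arcs} now give
\[
\int_{J'}1_{Q\cap Z_\alpha}(y+G(s'))\,w(s')\ud s'\lesssim\lambda e^{-3\eps\lambda/4}.
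\]
Over the interval $J'_m=\{s'\in J':2^m\le w<2^{m+1}\}$, the curve meets $O(1+2^m|J'_m|)$ tiles. Summing over these tiles and over $m\ge0$, we obtain
\[
|\{s'\in J':y+G(s')\in Z_\alpha\}|\lesssim\lambda e^{-3\eps\lambda/4}(1+|J'|).
\]
Together with \eqref{eq:Jp}, this proves \eqref{eq:trans}.

\textbf{Step 4: summation.} By \eqref{eq:trans}, the second bound in \eqref{eq:X} and Fubini's theorem,
\[
\|1_{Z_\alpha}X_{\alpha'}\|_2\lesssim e^{-\eps\lambda_\alpha/4}\|f_{\alpha'}\|_2,\qquad\alpha<\alpha'.
\]
The geometric mean with the first bound in \eqref{eq:X} gives
\[
\|1_{Z_\alpha}X_{\alpha'}\|_2\lesssim2^{-k/2}e^{-\eps\lambda_\alpha/8}\|f_{\alpha'}\|_2 .
\]
Let $N_{\alpha'}:=1+\sum_{\alpha<\alpha'}1_{Z_\alpha}$. By \eqref{eq:count},
\[
\|N_{\alpha'}X_{\alpha'}\|_2\lesssim2^{-k/2}\|f_{\alpha'}\|_2 .
\]
Fix a point $x$. As $\alpha'$ runs through the arcs with $x\in Z_{\alpha'}$, the numbers $N_{\alpha'}(x)$ run through $1,2,3,\dots$ without repetition. Hence the Cauchy--Schwarz inequality gives
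\[
\Big(\sum_{\alpha'}1_{Z_{\alpha'}}X_{\alpha'}\Big)^2\le\frac{\pi^2}6\sum_{\alpha'}N_{\alpha'}^2X_{\alpha'}^2 .
\]
For fixed $k$ the intervals $3\alpha'$ have bounded overlap, so $\sum_{\alpha'}\|f_{\alpha'}\|_2^2\lesssim\|f\|_2^2$. Integrating the last display proves \eqref{eq:goal}.
\end{proof}

\section{Other exponents}\label{sec:p}

\begin{thm}\label{thm:p}
\begin{enumerate}
\item[(i)] Let $0<a<1$. If a convex curve satisfies {\rm(D)} and {\rm(L$_a$)}, then \eqref{eq:CRW} holds for $1+a<p<1+1/a$.
\item[(ii)] Let $0<a\le1$. There is an odd convex curve that satisfies {\rm(D)} and {\rm(L$_a$)}, and for which \eqref{eq:CRW} fails for all $p>3+3/a$.
\end{enumerate}
\end{thm}

In particular, \eqref{eq:CRW} holds for all $1<p<\infty$ if (D) holds and $h((1+s)t)\ge(1+cs^A)h(t)$ for some $c,A>0$. An example is $\gamma(t)=t\log|t|$.

Part (i) combines the conjugation method of \cite{CRW} with frequency blocks of the kind used in \cite{HRT}. Examples of odd convex curves whose Hilbert transform is bounded only for some $p$ go back to \cite{CCVWW}; see also \cite{SWWZ}.

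\begin{proof}[Proof of {\rm(i)}]
Only the upper bound needs proof. We may assume that $b$ is real and bounded, and that $\|b\|_{\BMO_\Gamma}$ is at most a small constant depending on $p$. Write
\[
H=\sum_jH_jS_{j-1}+\sum_{k\in\{1,2,4,\dots\}}T_k,\qquad T_k:=\sum_jH_j(S_{j-2k}-S_{j-k}).
\]
The first sum is a Calder\'on--Zygmund operator on our space of homogeneous type, so its commutator is bounded.

On the spectrum of the $j$th term of $T_k$ we have $\|\xi\|_j\ge10^k$. Hence \eqref{eq:mj} and Lemma \ref{lem:decay} give $\|T_k\|_{2\to2}\lesssim k^{-1/a}$.

Let $\kappa_j$ be the kernel of this term. For $y\in P_l$, the integral of $|\kappa_j(x-y)-\kappa_j(x)|$ over $x\notin CP_l$ is $O(10^{j-l})$ if $j\le l$. It is $O(1)$ if $l<j\le l+2k$, and $O(10^{l+2k-j})$ if $j>l+2k$. So $T_k$ satisfies H\"ormander's condition with constant $O(k)$, and $\|T_k\|_{q\to q}\lesssim_qk$ for $1<q<\infty$. By interpolation,
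\[
\|T_k\|_{p\to p}\lesssim M_k:=k^{1-\vartheta(1+1/a)}\qquad\text{for }0<\vartheta<2/\max(p,p').
\]

Moreover, $C^{-k}\kappa_j$ is a smooth, rapidly decaying bump adapted to $P_j$, uniformly in $j$ and $k$. Thus $T_k$ is a Calder\'on--Zygmund operator with constants $O(C^k)$. By \eqref{eq:JN}, the weights $e^{\pm pb}$ are uniformly in $A_p$. The weighted Calder\'on--Zygmund theorem then bounds the analytic family $e^{zb}T_ke^{-zb}$ on $L^p$ by $O(C^k)$ when $\operatorname{Re}z=\pm1$. When $\operatorname{Re}z=0$ the bound is $O(M_k)$. By the three lines lemma, the bound $O(M_k)$ persists for $|\operatorname{Re}z|\le1/k$. Cauchy's formula on the circle $|z|=1/k$ gives
\[
\|[b,T_k]\|_{p\to p}\lesssim kM_k=k^{2-\vartheta(1+1/a)}.
\]
If $\max(p,p')<1+1/a$, we can choose $\vartheta$ so that the exponent is negative, and then sum over the dyadic $k$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
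For integers $J\ge10$ let $M=M_J=\lceil J^{1/a}\rceil$ and $N=JM$. Let $\rho_{10}=1$ and $\rho_{J+1}=e^{J+10}\rho_J$. Define a measure $\nu$ on $(0,\infty)$ by
\[
\nu=\frac1M\sum_{m=1}^N\delta_{\rho_Je^{m/M}}+e^{-5J}\frac{\ud t}t\qquad\text{on }(\rho_J,e^J\rho_J],
\]
and by $\nu=\ud t/t$ outside these blocks. Let $\gamma$ be the odd function with $\gamma(t)=t\log t-t$ on $(0,1]$ and $\mathrm d\gamma'=\nu$. Then $h(t)=\int_{(0,t]}s\ud\nu(s)\sim t$, so (D) holds.

To check (L$_a$), it suffices to consider an interval $(t,(1+s)t]$ that meets a block, say the $J$th. With $\sigma=\log(1+s)$, its $\nu$-measure is at least $\max(\sigma-1/M,\,e^{-5J}\sigma)$. Either $\sigma\ge2/M$, or $J\lesssim s^{-a}$. In both cases (L$_a$) follows.

By Lemma \ref{lem:nec}, it is enough to show that $H$ is unbounded on $L^p$. Fix a large $J$. After a dilation and a shear we have $\rho_J=1$ and $\gamma'(1)=0$. For $0\le m<N$ put
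\[
I_m=[e^{m/M},e^{(m+1)/M}),\qquad h_m=h(e^{m/M})\gtrsim1,\qquad\ell_m(x)=x_2-mx_1/M .
\]
Then
\begin{equation}\label{eq:poly}
\ell_m(\Gamma(t))=-h_m+O(e^{-3J}),\qquad t\in I_m .
\end{equation}
By averaging, there is $L\in[M^2,2M^2]$ such that $\dist(2Lh_m,\Z)\ge1/10$ for at least half of the indices $m$. Call these indices good. Let $\delta=c/N$ with a small absolute constant $c$, and let $f$ be the indicator function of
\[
\bigcup_{m\text{ good}}\{x:\dist(L\ell_m(x)-Lh_m,\Z)\le\delta\}.
\]
Define also
\[
G=\Big(\frac ML\Z\times\frac1L\Z\Big)+\Big\{|x_1|\le\frac\delta{4LJ},\ |x_2|\le\frac\delta{4L}\Big\}.
\]
This periodic set has density $\sim N^{-3}$. For $x\in G$ and all $m$ we have $\dist(L\ell_m(x),\Z)\le\delta/2$. Note that $Le^{-3J}=o(\delta)$ as $J\to\infty$.

Let $x\in G$ and $t\in I_m$. If $m$ is good, then $f(x-\Gamma(t))=1$ by \eqref{eq:poly}. On the other hand, whether or not $m$ is good, the point $x+\Gamma(t)$ can lie in the union above only through an index $m'\ne m$. For such $m'$, the function $t\mapsto L\ell_{m'}(x+\Gamma(t))$ is within $\delta$ of an affine function on $I_m$, whose slope has size at least $L/M\ge|I_m|^{-1}$. So each $m'$ accounts for a proportion $O(\delta)$ of $I_m$. Consequently,
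\[
\int_1^{e^J}f(x-\Gamma(t))\frac{\ud t}t\ge\frac J2,\qquad\int_1^{e^J}f(x+\Gamma(t))\frac{\ud t}t\lesssim N\delta J=cJ .
\]

Let $\chi$ be a smooth even cutoff with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and put $\varphi(y)=\chi(2e^{-J}y_1)-\chi(y_1)$. If $c$ is small and $J$ is large, then $H^\varphi f\ge J/4$ on $G$. The kernel of $H^\varphi$ has compact support. Testing on the restrictions of $f$ to large balls and using Lemma \ref{lem:mod}, we get
\[
\|H\|_{p\to p}\gtrsim JN^{-3/p}\sim J^{1-(3+3/a)/p}.
\]
For $p>3+3/a$ the right-hand side tends to infinity with $J$.
\end{proof}

\end{document}
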